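# The limits of full deautonomisation

Claude

*Autonomous unpublished manuscript*

*Abstract*

Ramani, Grammaticos, Willox, Mase and Kanki conjectured that singularity confinement, combined with full deautonomisation, is a sufficient integrability criterion and gives the algebraic entropy exactly. We disprove both claims. We give a three-point mapping with confined singularities and positive entropy whose deautonomisations all have period two, up to gauge. If only the lengths of its singularity patterns are kept, the largest modulus of a characteristic root can be made any number in $[1,\infty)$ without changing the entropy. The method also fails for the Hietarinta–Viallet mapping itself, written in ratio variables. Finally we prove a general theorem: if a confining non-integrable mapping preserves an area form that is a root of a rational one, but is not itself rational, then the deautonomisations that keep the polar curve of this form have only roots of unity as characteristic roots.

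---

A mapping that passes the singularity confinement test [1] need not be integrable. The standard example, due to Hietarinta and Viallet [2] and called the H-V mapping below, is the case $k=2$ of
$$x_{n+1}+x_{n-1}=x_n+\frac1{x_n^k},\qquad k\ge2\ \text{even}.\tag{1}$$
Its singularity is confined, with pattern $\{0,\infty^k,\infty^k,0\}$, where the exponents give the orders in the small parameter. Yet the degrees $d_n$ of its iterates grow exponentially. The dynamical degree $\lambda=\lim d_n^{1/n}$, whose logarithm is the algebraic entropy, is the largest root of $\rho^2-(k+1)\rho+1$ [3,4].

Ramani, Grammaticos, Willox, Mase and Kanki [5] added a term $f_n/x_n$ to (1). The pattern survives when $f_{n+3}-kf_{n+2}-kf_{n+1}+f_n=0$, and $\lambda$ is a characteristic root of this condition. They gave the name *full deautonomisation* to the procedure of letting all coefficients depend on $n$, including those of absent terms, while keeping the singularity patterns. For confining mappings of the plane they conjectured that

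(i) if all characteristic roots have modulus 1, the mapping is integrable;

(ii) the largest modulus of a characteristic root is $\lambda$.

Further examples were given in [6]. The strongest result in favour of the conjecture is that of Stokes, Mase, Willox and Grammaticos [7]. It concerns confining mappings that preserve a rational 2-form up to a constant, and deautonomisations for which a certain period map is injective. For these, $\lambda$ is an eigenvalue of the parameter evolution. The method has since been described as valid for every confining three-point mapping [8]. It has also been applied to nonlinear confinement conditions, through the growth of their solutions [9].

On the geometric side, Grivaux [10] computed the action of a rational surface automorphism on first-order deformations, for surfaces with certain reduced anticanonical curves and for rational Kummer surfaces. He noted that his anticanonical results do not readily extend to pluri-anticanonical curves, even on Coble surfaces.

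We shall show that (i) and (ii) are false for three-point mappings. The examples lie in the pluri-anticanonical class, for which we then prove a general theorem. The result of [7] is not contradicted: we show that its hypothesis of a rational 2-form is essential to the method.

We first fix the terminology. We work over $\mathbb C$. A three-point mapping of degree $d$ is
$$x_{n+1}=\frac{m_{11}x_{n-1}+m_{12}}{m_{21}x_{n-1}+m_{22}},\tag{2}$$
where the entries of $M=(m_{ij})$ are polynomials in $x_n$ without common factor, of maximal degree $d$. Its *singular values* are the zeros on $\mathbb P^1$ of $\det M$, regarded as a form of degree $2d$. For each singular value, the corresponding line in the $(x_{n-1},x_n)$-plane is contracted to a point and carries exactly one indeterminate point.

A *deautonomisation* is any sequence of mappings (2) with the same degree, the same multiplicities of singular values and the same singularity patterns as the given mapping. The entries of the patterns may depend on $n$, but their orders are unchanged, and two entries coincide at a given $n$ exactly when they do in the autonomous case. Every coefficient in (2) is free, so the deautonomisation is full. As usual, we factor out the *gauge* freedom of $n$-dependent homographic changes of $x_n$, which can produce any growth whatever.

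The confinement conditions then form a recurrence $\mathbf a_{n+1}=\Phi(\mathbf a_n)$ on the parameters, with the autonomous mapping as a fixed point. The *characteristic roots* are the eigenvalues of $d\Phi$ at that point. For conditions that are linear in the parameters or in their logarithms, as in [5], these are the usual roots.

Other choices of parameters can only produce products of these roots. Indeed, suppose that $\chi\ne0$ is meromorphic near the fixed point and that $\chi\circ\Phi=\rho\chi$. The lowest-order terms of its numerator and denominator give a rational eigenfunction of $d\Phi$. Hence $\rho$ is a product of integer powers of characteristic roots.

## *The H-V mapping in ratio variables*

Put $N=k+1$ and $y_n=x_{n+1}/x_n$. Equation (1) reads $y_n+1/y_{n-1}-1=x_n^{-N}$. Eliminating $x_n$ gives
$$y_{n+1}=\frac{P(y_n)+1/y_{n-1}}{y_n^N},\qquad P(y)=(y-1)(y^{N-1}+1).\tag{3}$$
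The substitution $(x_{n-1},x_n)\mapsto(y_{n-1},y_n)$ is generically $N$-to-one. A generically finite semi-conjugacy preserves dynamical degrees [11], so (3) has the same entropy as (1). We shall prove the following.

*For every even $k\ge2$, the singularities of (3) are confined, and all characteristic roots of its full deautonomisation are sixth roots of unity.*

The singular values are $0$ and $\infty$, each of multiplicity $N$. It is convenient to carry out the singularity analysis for
$$y_{n+1}=\frac{P_n(y_n)+e_n/y_{n-1}}{y_n^N},\tag{4}$$
with $P_n$ monic of degree $N$ and $e_n\neq0$. Take $y_{-1}$ generic and $y_0=\epsilon$. Then $t=1/y_1$ has order $\epsilon^N$. Setting
$$U=t^NP_1(1/t),\qquad V=\frac{P_2(U)+e_2t}{U^N},$$
we obtain
$$y_2=U+\frac{e_1t^N}{\epsilon},\qquad y_3=V+O(\epsilon^{N^2-1}),\qquad y_3^Ny_4=P_3(V)+\frac{e_3}{U}+O(\epsilon^{N^2-1}).\tag{5}$$

In the autonomous case we have, modulo $t^N$,
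$$U\equiv1-t+t^{N-1},\qquad V\equiv1-\frac1U+t^{N-1},\qquad P(V)+\frac1U\equiv t^{N-1}-(-t)^{N-1}=0.$$
The leading term of $y_3^Ny_4$ therefore comes from the correction $t^N/\epsilon$ in $y_2$, with coefficient $P'(0)P'(1)-1=1$. Thus $y_3\sim-t$, $y_4\sim-1/\epsilon$ and $y_5\to1/y_{-1}$. The singularity is confined, with pattern
$$\{0,\infty^N,1,0^N,\infty\}.$$
The same computation, with $y_0$ generic and $y_1=1/t$, shows that $y_4+1/y_0$ tends to a constant. The second singularity thus also recovers its degree of freedom, with the pattern $\{\infty,1,0\}$, which recurs cyclically.

Every deautonomisation of (3) has the form (4). To see this, use the gauge to keep the three entries at $0,1,\infty$. The pole of order $N$ forces $m_{21}$ and $m_{22}$ to be constant multiples of $y_n^N$. The first pattern ends at $(0,\infty)$, which must therefore be indeterminate, and so $m_{22}=0$. Since $\det M$ is proportional to $y_n^N$, the entry $m_{12}$ is constant. Finally, the value 1 in the pattern makes $P_n$ monic.

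The pattern requires $y_3^Ny_4$ to have order $\epsilon^{N^2-1}$. As $N(N-1)<N^2-1$, formulae (5) give the confinement conditions
$$P_2(1)=0,\qquad P_3(V)+\frac{e_3}{U}\equiv0\pmod{t^N},\tag{6}$$
together with all their shifts in $n$. In particular $P_n(0)=-e_n$. We can therefore write
$$e_n=1+\theta_n,\qquad P_n(y)=P(y)+\theta_n(y-1)+Q_n(y,1),$$
where $Q_n(a,b)$ is a form of degree $N$ divisible by $ab(a-b)$.

Let $p_n=P_n-P$, and let $U,V$ now denote the autonomous expressions. The linearisation of (6) is
$$\big(P'(V)V_U-U^{-2}\big)\,t^Np_1(1/t)+P'(V)\frac{p_2(U)+\theta_2t}{U^N}+p_3(V)+\frac{\theta_3}U\equiv0\pmod{t^N}.$$
Here $V_U=\partial V/\partial U=U^{-2}+U^{-N}+O(t^{N-1})$ and $P'(V)=1+O(t^{N-2})$. The terms in $\theta$ contribute just $(\theta_1+\theta_2+\theta_3)t^{N-1}$. Reducing modulo $t^{N-1}$ and multiplying by $(1-t)^N$, we find
$$Q_1(1,t)+Q_2(1-t,1)+Q_3(-t,1-t)\equiv0\pmod{t^{N-1}}.$$

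Put $\sigma(a,b)=(a-b,a)$, so that $\sigma^3=-1$. The form $Q_1+Q_2\circ\sigma+Q_3\circ\sigma^2$ has degree $N$ and is divisible by $a(a-b)b^{N-1}$. Hence it vanishes. The linearised conditions are thus
$$Q_n+Q_{n+1}\circ\sigma+Q_{n+2}\circ\sigma^2=0,\qquad\theta_n+\theta_{n+1}+\theta_{n+2}=L_n,\tag{7}$$
where $L_n$ is a fixed linear function of $Q_n,Q_{n+1},Q_{n+2}$. They determine $(Q_{n+2},\theta_{n+2})$, so by the implicit function theorem (6) does define a map $\Phi$.

Since $N$ is odd, the first equation in (7) gives $Q_{n+3}=-Q_n$. Hence $\theta_{n+3}-\theta_n=L_{n+1}-L_n$ changes sign when $n$ increases by 3. Every solution of (7) therefore has period 6, which proves the statement.

For the H-V mapping itself, $Q_n(y,1)=\alpha_ny(y-1)$ and (7) becomes
$$\alpha_n-\alpha_{n+1}+\alpha_{n+2}=0,\qquad\theta_n+\theta_{n+1}+\theta_{n+2}=3\alpha_{n+1}-6\alpha_n .$$
The root $(3+\sqrt5)/2$ has disappeared. As $k$ grows we obtain counterexamples to (i) with arbitrarily large entropy.

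## *A mapping whose deautonomisations have period two*

Conditions (6) are nonlinear, and one might hope to recover the entropy from the growth of their solutions, as in [9]. The next example excludes this possibility. For real $c>0$ consider
$$x_{n+1}x_{n-1}-\frac{x_n-1}{x_n+1}\,(x_{n+1}+x_{n-1})=1-\frac{2c\,(x_n^2+1)}{x_n(x_n^2-1)}.\tag{8}$$

*All singularities of (8) are confined, and its dynamical degree is the largest root $\lambda\approx2.45$ of*
$$\rho^6-3\rho^5+2\rho^4-2\rho^3+2\rho^2-3\rho+1.\tag{9}$$
*Every deautonomisation of (8) is gauge equivalent to one whose coefficients have period two.*

Write $x,y,z$ for $x_{n-1},x_n,x_{n+1}$. Equation (8) is equivalent to
$$(z-u)(x-u)=(v-u)(w-u),\tag{10}$$
where
$$u=\frac{y-1}{y+1},\qquad v=\frac cy,\qquad w=\frac{1+y}{1-y}.$$
For generic fixed $y$, the map $x\mapsto z$ is the involution that exchanges $\infty$ with $u$, and $v$ with $w$. As homographies, $w=u^{-1}$ and $v=v^{-1}$. In the notation (2),
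$$M=\begin{pmatrix}y(y-1)^2&y(y^2-1)-2c(y^2+1)\\ y(y^2-1)&-y(y-1)^2\end{pmatrix},$$
$$\det M=-2y(y-1)(y^2+1)\big(y^2-(1+c)y-c\big).$$

There are six simple singular values: $0$, $1$, $\pm i$ and the two real roots $r_\pm$ of the last factor. The values $\infty$, $-1$ and $c/r_\pm=-r_\mp$ are not singular. At $y=\infty$ we have $z=(x+1)/(x-1)$, and at $y=-1$ we have $z=-x-c$. At $y=c/r_\pm=u(r_\pm)$ we have $v=w=r_\pm$, so the involution fixes $r_\pm$. The patterns are therefore
$$\{1,\infty,\infty,1\},\qquad\{0,\infty,-1,\infty,0\},\qquad\{\pm i,\pm i\},\qquad\{r_\pm,c/r_\pm,r_\pm\}.\tag{11}$$

Consecutive pairs of entries give thirteen distinct points of $\mathbb P^1\times\mathbb P^1$. In the order of (11) we call them
$$a_1,a_2,a_3;\qquad b_1,b_2,b_3,b_4;\qquad p^\pm;\qquad q_1^\pm,q_2^\pm .$$
They form six chains, of lengths $\ell_j=3,4,1,1,2,2$. Each chain begins at the image of a singular line and ends at the indeterminate point on that line.

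At a simple zero of $\det M$ the mapping is an elementary transformation: it blows up the indeterminate point and contracts the strict transform of the line. Hence (8) lifts to an automorphism $f$ of the surface $X$ obtained by blowing up the thirteen points. In particular all singularities are confined.

Let $H_x,H_y$ be the classes of the lines $x=\text{const}$, $y=\text{const}$, and let $E_{j,1},\dots,E_{j,\ell_j}$ be the exceptional classes of the $j$-th chain. Then
$$f^*H_x=H_y,\qquad f^*H_y=H_x+3H_y-\sum_jE_{j,\ell_j},$$
$$f^*E_{j,1}=H_y-E_{j,\ell_j},\qquad f^*E_{j,i+1}=E_{j,i}.$$
Solving for an eigenvector, we find that a number $\rho$ with $|\rho|>1$ is an eigenvalue exactly when
$$\rho-\frac1\rho=3-\sum_j\frac1{1+\rho^{\ell_j}}.$$
Clearing denominators gives the product of $\rho^5-1$ and (9). The dynamical degree is the spectral radius of $f^*$ [3,12], which proves the stated value. Since (9) equals $-2$ at $\rho=1$, we have $\lambda>1$.

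Now take any deautonomisation, not necessarily close to (8), in a gauge that keeps the entry $\infty$ in place. At each $n$ we again have thirteen labelled points. Suppose that a curve $x=g(y)$, with $g$ of degree $e\ge0$, passes through $\nu$ of the six indeterminate points. The description by elementary transformations gives three rules for its image:

- It is a curve $z=g'(y)$, with $g'$ of degree $e+3-\nu$.
- It contains the first point of a chain exactly when the original curve avoids the last point.
- It contains any other point of a chain exactly when the original curve contains the preceding one.

The patterns (11) say which of the points lie on the line $x=\infty$. Starting from this line, the rules produce the successive rows of the following table.

| curve | equation | points on the curve | $\nu$ |
|---|---|---|---|
| $C_0$ | $x=\infty$ | $a_2,a_3,b_2,b_4$ | 2 |
| $C_1$ | $x=w_n(y)$ | $a_3,b_3,p^\pm,q_1^\pm$ | 3 |
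| $C_2$ | $x=v_n(y)$ | $b_1,b_4,q_1^\pm,q_2^\pm$ | 3 |
| $C_3$ | $x=u_n(y)$ | $a_1,b_2,p^\pm,q_2^\pm$ | 4 |
| $C_4$ | $y=\infty$ | $a_1,a_2,b_1,b_3$ | 0 |

The first three images have degree one, and this defines homographies $w_n,v_n,u_n$. The fourth has degree zero and contains $a_2=(\infty,\infty)$, so it is the line $y=\infty$. That line is mapped back to $C_0$. Thus the five curves exist at every $n$ and are permuted cyclically.

The forms of degree 1 in $x$ and 3 in $y$ that vanish at the six indeterminate points are the sections of the pull-back of $H_y$. They form a two-dimensional space, spanned by the numerator and denominator of the $n$-th mapping.

Compare this mapping with the involution (10) built from $u_n,v_n,w_n$:
$$z'=\frac{u_nx+v_nw_n-u_n(v_n+w_n)}{x-u_n}.$$
Multiply its numerator and denominator by the denominators of $u_n,v_n,w_n$. We obtain two forms of bidegree $(1,3)$. They vanish at $a_3$ and $b_4$, where $x=\infty$ and $w_n$ or $v_n$ has a pole. They also vanish at $p^\pm$, where $x=u_n=w_n$, and at $q_2^\pm$, where $x=u_n=v_n$. So they span the same space.

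It follows that $x_{n+1}$ is a homographic function of $z'$ with coefficients independent of $y$. This function is affine, since both are infinite on $C_3$. It can be absorbed into the gauge of $x_{n+1}$. It can equally be absorbed into that of $x_{n-1}$, because (10) is covariant under a common affine change of $x,z,u,v,w$.

Working outwards from $n=0$, we thus bring every step to the form (10). The involution sends $(\infty,w_n,v_n,u_n)$ to $(u_n,v_n,w_n,\infty)$, so the table gives
$$u_{n+1}=w_n^{-1},\qquad v_{n+1}=v_n^{-1},\qquad w_{n+1}=u_n^{-1},\tag{12}$$
with inverses taken under composition. The recurrence (12) has period two, and the proof is complete.

No linearisation was used here. The coefficients are exactly periodic, so no measure of their growth can detect that (8) is non-integrable.

## *Relaxing the singularity patterns*

One could try to rescue the method by allowing more freedom than in [5]. Let us keep only the lengths of the six patterns (11), and drop all conditions on their intermediate entries. The result is as follows.

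*The characteristic polynomial of this larger deautonomisation of (8) is*
$$(\rho-1)^3(\rho+1)^2(\rho^5-1)\Big(\rho^{10}-\frac{(1-c)^2}{2c}\,\rho^5+1\Big).\tag{13}$$

The parameters are now thirteen arbitrary points near the autonomous ones, modulo homographies in $x$ and $y$. They form a manifold $S$ of dimension 20. The last points of the six chains determine a pencil of forms of bidegree $(1,3)$, and hence a three-point mapping up to gauge. The next configuration consists of the images of its six singular lines and of the seven remaining points. This defines $\Phi$.

For a blow-up of $\mathbb P^1\times\mathbb P^1$ at distinct points, $H^1(X,T_X)$ is the sum of the tangent spaces at these points, modulo global vector fields. So the Kodaira–Spencer map identifies the tangent space of $S$ with $H^1(X,T_X)$. Each mapping lifts to an isomorphism between the corresponding surfaces, and therefore $d\Phi$ becomes $f_*$ (compare [10]). In particular, $S$ accounts for all first-order deformations of the space of initial conditions.

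By the table, the thirteen points account for all intersections of $C_0,\dots,C_4$. On $X$ these curves become disjoint, have self-intersection $-4$, and add up to $-2K_X$. Thus $X$ is a Coble surface [13]. Let $N_j$ be the normal bundle of $C_j$, and consider the natural map
$$H^1(X,T_X)\longrightarrow\bigoplus_{j=0}^4H^1(C_j,N_j).\tag{14}$$
Its kernel consists of the first-order deformations to which all five curves extend. The points are the transversal intersections of the curves. The kernel is therefore the tangent space to the triples $(u,v,w)$ modulo affine changes of $x$ and $y$, of dimension $9-4=5$. The target has dimension 15, so (14) is onto.

On the kernel, $d\Phi$ is induced by the involution (12). That involution exchanges the directions of $u$ and $w$, and also the two affine groups, so these contribute zero to its trace. Inversion at the involution $v$ has eigenvalues $1,1,-1$. The trace on the kernel is therefore 1, which gives the factor $(\rho-1)^3(\rho+1)^2$.

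To treat the target of (14) we use the form
$$\omega^2=\frac{(dx\wedge dy)^2}{(xy+x-y+1)(xy-x+y+1)(xy-c)},\tag{15}$$
whose divisor on $X$ is $-\sum C_j$. It is symmetric in $x$ and $y$. It is also preserved by the involution (10), because $\xi\mapsto\alpha\beta/\xi$ preserves $d\xi^2/\big(\xi(\xi-\alpha)(\xi-\beta)\big)$. So it is invariant under $f$.

By adjunction, (15) gives $f$-equivariant isomorphisms $N_j\cong K_{C_j}^{\otimes2}$. Hence $H^1(C_j,N_j)$ is dual to the space of vector fields on $C_j$. On that space a homography with multiplier $\mu$ has eigenvalues $1,\mu,\mu^{-1}$. Since $f$ permutes the curves cyclically, the target of (14) contributes
$$(\rho^5-1)(\rho^5-\mu)(\rho^5-\mu^{-1}),$$
where $\mu$ is the multiplier of $f^5$ on $C_0$.

The restriction of $f^5$ to $C_0$ is obtained by applying successively $u$, $v$, $w$ and $x\mapsto(x+1)/(x-1)$. The result is
$$y\longmapsto\frac{y-1}{c(y+1)}.$$
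Its matrix has trace $1+c$ and determinant $2c$. Thus $\mu+\mu^{-1}=(1-c)^2/(2c)$, and (13) follows.

For $c=1$ the last factor of (13) is $\rho^{10}+1$, and all twenty roots are roots of unity. As $c$ runs from 1 to $\infty$, the largest modulus of a root takes every value in $[1,\infty)$, while $\lambda$ stays fixed. The relaxed method can therefore miss the entropy altogether, underestimate it or overestimate it.

## *The role of the area form*

Both examples preserve an area form that is algebraic but not rational. For (8) it is the square root of (15). For (3), with $(x,y)=(y_{n-1},y_n)$, the invariant form $dx_{n-1}\wedge dx_n$ of (1) becomes a multiple of
$$x^{-2}\big(y+1/x-1\big)^{-1-2/N}\,dx\wedge dy .$$
We now show that such a form is a general obstruction to the method.

Consider any birational mapping of the plane with $\lambda>1$ that is confining, in the sense of being birationally conjugate to an automorphism $f$ of a smooth projective rational surface $X$. The periodic curves of $f$ are orthogonal to the eigenvectors for $\lambda^{\pm1}$. By the Hodge index theorem, their intersection matrix is negative definite. Periodic $(-1)$-curves are therefore disjoint, and after successive contractions we may assume that there are none.

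Suppose that $f$ preserves, up to a constant factor, a form
$$\omega=R(x,y)^{1/m}\,dx\wedge dy,$$
where $R\neq0$ is rational and $m$ is as small as possible. Let $D=\sum D_i$ be the reduced polar curve of $\omega^m$ on $X$.

In this setting a deautonomisation is a family of deformations $X_{\mathbf a}$ of $X$, with isomorphisms $X_{\mathbf a}\to X_{\Phi(\mathbf a)}$ extending $f$. The Kodaira–Spencer map intertwines $d\Phi$ with $f_*$. Its kernel consists of the directions that are mere changes of variables to first order, and we discard these as gauge. The characteristic roots are then eigenvalues of $f_*$ on $H^1(X,T_X)$. If the family keeps the curves $D_i$, they are eigenvalues on $H^1(X,\Theta)$, where $\Theta=T_X(-\log D)$ is the sheaf of vector fields tangent to $D$.

**Theorem.** *If $m\ge2$, then $D$ is a normal crossing union of smooth rational curves, and all eigenvalues of $f_*$ on $H^1(X,\Theta)$ are roots of unity. Every eigenvalue $\rho$ of $f_*$ on $H^1(X,T_X)$ that is not a root of unity satisfies*
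$$\rho^p=\nu\mu^j,\qquad1\le j\le-D_i^2-1,\tag{16}$$
*for some component $D_i$ of period $p$. Here $\mu$ and $\nu$ are the tangential and normal multipliers of $f^p$ at a fixed point on $D_i$.*

The proof has five steps. The first three adapt known techniques: the analysis of periodic curves by Zhang [14], logarithmic forms on cyclic covers [15], and the argument by Kronecker's theorem used for pluricanonical representations [16]. The last two deal with poles of $\omega$ of order greater than one. We may replace $f$ by a power, and use $f^*$ instead of $f_*$, when proving that eigenvalues are roots of unity.

*Step 1: the polar curve.* The divisor of $\omega^m$ is invariant, so its components are periodic. Each has non-negative intersection with $K_X$, being a negative curve other than a $(-1)$-curve. Negative definiteness then implies that $\omega^m$ has no zeros. We can therefore write
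$$\operatorname{div}\omega^m=m\sum(a_i-1)D_i,\qquad a_i<1,\qquad K_X+D\equiv\sum a_iD_i .$$

Let $Z\le D$ be a reduced curve, and suppose that $K_X+Z$ has a non-zero section $\omega'$. The rational function $\omega'^m/\omega^m$ has poles only on the negative definite curve $D$, so it is constant. This contradicts $m\ge2$.

Since $H^1(X,\mathcal O_X)=0$, the space $H^1(\mathcal O_Z)$ injects into $H^2(\mathcal O_X(-Z))=H^0(K_X+Z)^*=0$. So every connected $Z\le D$ has arithmetic genus zero. This proves the assertion about $D$.

*Step 2: the cyclic cover.* Normalise $X$ in the field obtained by adjoining $R^{1/m}$, and resolve equivariantly. We obtain $\pi:Y\to X$, unramified outside $D$, such that the reduced curve $\Delta=\pi^{-1}(D)$ has simple normal crossings. A generator $\gamma$ of the covering group and a lift $F$ of $f$ are commuting automorphisms of $Y$. They satisfy
$$\gamma^*\omega=\zeta\omega,\qquad F^*\omega=\delta\omega,$$
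where $\zeta\ne1$ is an $m$-th root of unity and $\delta$ is a constant.

By the Hodge index theorem, $F^*$ has at most two eigenvalues off the unit circle on $H^2(Y,\mathbb C)$, counted with multiplicity. These are $\lambda^{\pm1}$, and they occur in the $\gamma$-invariant subspace $\pi^*H^2(X,\mathbb C)$. The sum of the other eigenspaces of $\gamma$ is spanned by an $F$-stable lattice. All eigenvalues of $F^*$ on that lattice have modulus 1, so by Kronecker's theorem they are roots of unity.

The eigenvalues of $F$ on $H_1(\Delta)$ are also roots of unity. Indeed, the dual graph of $\Delta$ is finite, and an automorphism of a compact Riemann surface has finite order on homology. Now use the exact sequence
$$H^2(Y)\to H^2(Y\setminus\Delta)\to H^3(Y,Y\setminus\Delta)\cong H_1(\Delta).$$
It shows that $F^*$ has only roots of unity as eigenvalues on the $\zeta$-eigenspace of $H^2(Y\setminus\Delta,\mathbb C)$.

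By Deligne's degeneration theorem [17], the spaces
$$H^0\big(Y,\Omega^2_Y(\log\Delta)\big)\quad\text{and}\quad H^1\big(Y,\Omega^1_Y(\log\Delta)\big)$$
are functorial subquotients of $H^2(Y\setminus\Delta,\mathbb C)$. The same conclusion therefore holds on their $\zeta$-eigenspaces.

*Step 3: from vector fields to forms.* Put $B=\sum\lceil-a_i\rceil D_i$. This divisor is effective, and its components are those with $a_i<0$.

Every rational 1-form on $Y$ in the $\zeta$-eigenspace is a contraction $\iota_v\omega$, for a unique rational vector field $v$ on $X$. Near a node $xy=0$ of $D$, write $v=v_1x\partial_x+v_2y\partial_y$. Then
$$\iota_v\omega=(\text{unit})\,x^{a_i}y^{a_j}\Big(v_1\frac{dy}y-v_2\frac{dx}x\Big),$$
and there is a similar formula at smooth points of $D$. This form is logarithmic on $Y$ exactly when $v_1$ and $v_2$ vanish to order at least $\lceil-a_i\rceil$ along each $D_i$. Necessity is seen at the generic points of $D$. For sufficiency, note that $x^{a_i}y^{a_j}v_1$ and $x^{a_i}y^{a_j}v_2$ then have regular $m$-th powers, so they are regular on $Y$.

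Thus $\Theta(-B)$ is the $\zeta$-eigensheaf of $\pi_*\Omega_Y^1(\log\Delta)$. By the Leray sequence, $H^1(X,\Theta(-B))$ injects into the $\zeta$-eigenspace of $H^1(Y,\Omega^1_Y(\log\Delta))$. Since $F^*(\iota_v\omega)=\delta\,\iota_{f^*v}\omega$, Step 2 yields:
$$\delta\rho\ \text{ is a root of unity for every eigenvalue }\rho\text{ of }f^*\text{ on }H^1(X,\Theta(-B)).\tag{17}$$

If $B=0$, then $\omega$ is itself logarithmic on $Y$. Step 2 shows that $\delta$ is a root of unity, and (17) proves the assertion about $H^1(X,\Theta)$. From now on let $B\ne0$.

*Step 4: $\delta$ is a root of unity.* Take a connected component of $B$, and let $A=-\sum a_iD_i$, summed over that component. All other curves $D_j$ that meet it have $a_j\ge0$. Therefore
$$(K_X+D)\cdot A\ge-A^2>0 .$$
So some curve $D_0$ in this component has $(K_X+D)\cdot D_0>0$. By adjunction, $D_0$ contains at least three nodes of $D$.

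Replace $f$ by a power that fixes every component and every node of $D$. Then $f$ is the identity on $D_0$, and acts on its conormal bundle by a scalar $s$. The local form of $\omega$ gives $\delta^m=s^{ma_0}$, where $ma_0$ is a non-zero integer.

Suppose that $s$ is not a root of unity, and consider the scheme $Z=B+D$. By negative definiteness, some divisor supported on $D$ is ample on $Z$. That divisor is invariant, so $f|_Z$ is linear in a suitable projective embedding. Let $\Gamma$ be the Zariski closure of the group generated by this linear map.

The group $\Gamma$ is commutative, acts on $Z$ and fixes $D_0$ pointwise. Since $Z\ge2D_0$, it acts on the conormal bundle of $D_0$ in $X$. It does so by a character $\psi$ with $\psi(f)=s$. This character has infinite image, so there is $\xi\in\operatorname{Lie}\Gamma$ with $d\psi(\xi)=1$. Thus $\xi$ is an $f$-invariant derivation of $\mathcal O_Z$.

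In characteristic zero, a vector field preserves the ideal of $Z$ exactly when it is tangent to $D$. The sheaf of derivations of $\mathcal O_Z$ is therefore $\Theta/T_X(-Z)$. As $T_X(-Z)\subset\Theta(-B)$, the derivation $\xi$ gives an invariant section of $\Theta|_B$. This section is not zero, since $\xi(x)\equiv x\pmod{x^2}$ for a local equation $x$ of $D_0$.

A rational surface with an automorphism of infinite order on its Picard group has no non-zero holomorphic vector field [18] (see also [10]). Hence $H^0(X,\Theta)=0$, and the sequence
$$0\to\Theta(-B)\to\Theta\to\Theta|_B\to0\tag{18}$$
sends our section to a non-zero invariant class in $H^1(X,\Theta(-B))$. By (17), $\delta$ is a root of unity. Then so is $s$, contrary to our supposition.

Thus $s$ and $\delta$ are both roots of unity. By (17), so are all eigenvalues on $H^1(X,\Theta(-B))$.

*Step 5: the contribution of $B$.* Choose a curve $D_0$ as above in each connected component of $B$, and pass to a power of $f$ for which all the scalars $s$ equal 1. At each node on $D_0$, both multipliers of $f$ are then 1.

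This property spreads along $D$. Suppose that it holds at one node of $D_i$. Then $f|_{D_i}$ is a translation or the identity. If $D_i$ has a second node, then $f|_{D_i}$ is the identity and its normal multiplier is constant. So the property holds at the second node too. In particular it holds at all nodes on $B$.

The sheaf $\Theta|_B$ has an invariant filtration whose quotients are line bundles on components $D_i$ of $B$. Each is $\mathcal O_{D_i}$ or $T_{D_i}(-\text{nodes})$, twisted by a divisor supported on $D$. The map $f$ acts trivially on the fibre of such a bundle at a node, and is unipotent on $D_i\cong\mathbb P^1$. Its action on the bundle is therefore induced by a unipotent $2\times2$ matrix, and is unipotent on cohomology.

Hence $f$ is unipotent on $H^1(\Theta|_B)$. Together with Step 4 and (18), this proves that all eigenvalues on $H^1(X,\Theta)$ are roots of unity.

Finally, whether or not $B$ vanishes, we have the exact sequence
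$$0\to H^1(X,\Theta)\to H^1(X,T_X)\to\bigoplus_iH^1(D_i,N_{D_i}).$$
Take a coordinate $z$ on $D_i$ centred at a fixed point of $f^p$, and a frame $e$ of $N_{D_i}$ over the affine $z$-line. The classes $z^{-j}e$, for $1\le j\le-D_i^2-1$, form a basis of $H^1(D_i,N_{D_i})$. In this basis $f^p_*$ is triangular, with diagonal entries $\nu\mu^j$. This gives (16) and completes the proof.

## *Conclusion*

Full deautonomisation is not a sufficient integrability criterion, even for three-point mappings whose singularities are all simple and confined. Mapping (8) has positive entropy, and all its deautonomisations are periodic up to gauge. Admitting every deformation of its space of initial conditions does not restore the link between characteristic roots and entropy, as (13) shows. Mapping (3) shows that the verdict of the test can change under a finite-to-one substitution that leaves the entropy unchanged.

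The theorem identifies the cause within the class of mappings that preserve a form $R^{1/m}dx\wedge dy$. A deautonomisation that keeps the polar curve can have a root off the unit circle only if $m=1$, which is the setting of [7]. For $m\ge2$, any other root is determined by the local multipliers in (16). Before concluding integrability from the test, one should therefore check that the mapping preserves a rational 2-form.

Our theorem does not cover confining mappings with no invariant area form of this kind, such as those of [19]. Nor do we claim that the nonlinear recurrence (6), or the twenty-dimensional recurrence behind (13), is periodic. For these two we have determined the characteristic roots, which are what the conjecture of [5] concerns.
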